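\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htop}{h_{\mathit{top}}}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tK}{\tilde K}
\newcommand{\tF}{\tilde F}
\newcommand{\tg}{\tilde g}

\begin{document}

\title[Trellis Entropy Bounds]{Trellis Entropy Bounds: Arbitrary Maps and Exponential Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37E30; Secondary 37B40, 37C29, 55M20}

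\begin{abstract}
A trellis is a finite part of the stable and unstable curves of a surface map.
Collins showed that its asymptotic Nielsen number is at most the topological entropy, provided that the map is a homeomorphism, the trellis is transverse and its periodic points are hyperbolic.
We remove all three hypotheses, which proves the first assertion of a conjecture of Collins.
We then show that the bound is asymptotically exact.
Every $C^\infty$ diffeomorphism of a closed surface with positive entropy has a saddle orbit whose trellises, grown for $n$ iterates, give the entropy with an error exponentially small in $n$.
The same holds for every real H\'enon map with positive entropy.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the stable and unstable curves of a saddle orbit of a surface map $f$ cross each other.
Any computation of these curves stops after a finite length, and the figure it produces is called a \emph{trellis}.
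Collins \cite{Col99} associated to a trellis $T$ a number $N_\infty(f;T)$, the growth rate of the number of Nielsen classes of periodic points forced by $T$.
His main result \cite[Corollary 3.17]{Col99} is that
\begin{equation}\label{eq:lower}
\htop(f)\ge N_\infty(f;T)
\end{equation}
if $f$ is a homeomorphism, $T$ is transverse, and the periodic points of $T$ are hyperbolic.

The corresponding inequality of classical Nielsen theory holds for every continuous map of a compact polyhedron \cite{Iva82,Jia96}, because periodic orbits which stay close together lie in the same class.
For a trellis, two nearby orbits may be inequivalent merely because a stable curve runs between them.
Collins used hyperbolicity to pull such orbits apart, and conjectured that \eqref{eq:lower} holds for all trellis maps.
This is the first assertion of \cite[Conjecture 5.1]{Col99}.
His later papers \cite{Col04,Col05} also concern diffeomorphisms with hyperbolic saddles.
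They compute $N_\infty(f;T)$ for irreducible trellis types and show, under non-degeneracy conditions, that it is the infimum of the entropy over the isotopy class relative to $T$.

Our first result is that \eqref{eq:lower} holds for every continuous trellis map.
The map need not be invertible, the trellis may have tangencies, and nothing is assumed about the dynamics near the stable curves.

Optimality within an isotopy class does not say how much of the entropy of a \emph{given} map is seen by its trellises.
Our second result answers this question.
If $f$ is a $C^\infty$ diffeomorphism of a closed surface with positive entropy, then there are a saddle orbit and constants $C,c>0$ such that
\begin{equation}\label{eq:rate}
0\le\htop(f)-N_\infty(f;T)\le Ce^{-cn}
\end{equation}
for every trellis $T$ of this orbit which contains its local stable manifold and the $n$th image of its local unstable manifold.
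By the first result, every continuous map homotopic to $f$ relative to $T$ then has entropy at least $\htop(f)-Ce^{-cn}$.

It is known that the entropy of a surface diffeomorphism can be approximated using horseshoes \cite{Kat80}, homoclinic orbits \cite{Men89} or braids \cite{AM24}.
Convergence without a rate is therefore to be expected, and we prove it for $C^{1+\alpha}$ maps.
We know of no earlier estimate of the rate.
Ours rests on the strong positive recurrence theorem in the preprint \cite{BCS25} of Buzzi, Crovisier and Sarig, which Liao and Tong \cite{LT26} have used to count periodic orbits.
What has to be shown here is that enough of these orbits are forced by a trellis of controlled size.
Only the statements giving an exponential rate for $C^\infty$ maps and H\'enon maps depend on \cite{BCS25}.

Section~\ref{sec:nielsen} recalls trellises and their Nielsen theory.
In Section~\ref{sec:lower} we prove \eqref{eq:lower}, by placing the growth rate of a substitution between its two sides.
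In Section~\ref{sec:deep} we prove \eqref{eq:rate}, by showing that a periodic point which returns often to a small quadrilateral, at times of good hyperbolicity, is alone in its Nielsen class.
Section~\ref{sec:examples} contains examples, including the H\'enon family.

\section{Relative Nielsen Theory of Trellises}
\label{sec:nielsen}

Apart from the last definition and lemma, this section summarises material from \cite{Col99,Col01}.

\subsection{Nielsen Classes}

Let $(X,Y)$ be a compact polyhedral pair and $F\colon(X,Y)\to(X,Y)$ a continuous map.
Write $\per_n(F)$ for the fixed point set of $F^n$, and $I=[0,1]$.

\begin{definition}[Nielsen classes]
A \emph{relating family} from $x\in\per_n(F)$ to $x'\in\per_n(F)$ consists of a set $J\subset I$ and paths $\alpha_j$ from $F^j(x)$ to $F^j(x')$, $j\in\Z/n$, such that $\alpha_j^{-1}(Y)=J$ and $F\circ\alpha_j$ is homotopic to $\alpha_{j+1}$, with fixed endpoints, through maps $(I,J)\to(X,Y)$.
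Points joined by a relating family lie in the same \emph{Nielsen class}.
A class is \emph{separated from $Y$} if none of its points is joined to itself by a relating family with $J\ne\emptyset$.
\end{definition}

Constant paths show that a class separated from $Y$ is disjoint from $Y$.
Each class is open and closed in $\per_n(F)$, so it has a fixed point index, and it is \emph{essential} if the index is not zero.
Let $N_n(F)$ be the number of essential classes separated from $Y$, and put
$$N_\infty(F)=\limsup_{n\to\infty}\frac1n\log\max(1,N_n(F)).$$

\begin{theorem}[{\cite{Col01}; \cite[Corollary 2.17]{Col99}}]
\label{thm:homotopy}
The numbers $N_n(F)$ are invariant under homotopy of maps of pairs.
\end{theorem}

\subsection{Trellises and Cutting}

Let $M$ be a compact connected surface, possibly with boundary.

\begin{definition}[Trellises]
A \emph{trellis} $T$ consists of a nonempty finite set $T^P$ and sets $T^U,T^S$ in the interior of $M$, with $T^U\cap T^S$ finite.
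Each of $T^U$ and $T^S$ is a disjoint union of embedded compact arcs, one through each point of $T^P$.
A \emph{trellis map} is a continuous map $f\colon M\to M$ which permutes $T^P$ and satisfies $f(T^S)\subset T^S$ and $f^{-1}(T^U)\subset T^U$.
\end{definition}

Cutting $M$ open along $T^U$ gives a compact connected surface $X_T$ with nonempty boundary and a gluing map $q\colon X_T\to M$.
Put $Y_T=q^{-1}(T^S)$.
A trellis map lifts to a map $\cut f$ of $(X_T,Y_T)$ \cite[Lemma 3.6]{Col99}, and a homotopy of trellis maps lifts in the same way.
We write $N_\infty(f;T)=N_\infty(\cut f)$.
A finite-to-one factor map between compact systems preserves entropy \cite{Bow71}, so $\htop(\cut f)=\htop(f)$.

We need only one property of the cut surface.

\begin{definition}[Thin pairs]
A finite simplicial pair $(X,Y)$ is \emph{thin} if $X$ is connected, $Y$ is a nonempty forest, and $X$ strongly deformation retracts onto a subgraph $K$ containing $Y$.
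\end{definition}

\begin{lemma}
\label{lem:thin}
For every trellis $T$, the pair $(X_T,Y_T)$ is thin.
\end{lemma}

\begin{proof}
Triangulate $M$ so that the finite graph $T^U\cup T^S$ is a subcomplex, subdivide, and lift to $X_T$.
Each edge of $T^S$ has exactly one lift.
A cycle in $Y_T$ would thus project to a closed path in $T^S$ with no repeated edge, so $Y_T$ is a forest.

The surface $X_T$ carries no nonzero $2$-cycle modulo $2$.
Hence the boundary modulo $2$ of any nonempty set of triangles is a nonzero $1$-cycle, and is not contained in $Y_T$.
Some edge outside $Y_T$ therefore lies in exactly one triangle of the set.
It follows that we can collapse all the triangles, one at a time, through edges outside $Y_T$.
\end{proof}

\section{Entropy of Arbitrary Trellis Maps}
\label{sec:lower}

Throughout this section $(X,Y)$ is a thin pair with retraction $r\colon X\to K$, $F$ is a continuous map of the pair, and $h=\htop(F)$ is assumed finite.
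Give $X$ a piecewise Euclidean length metric.
Let $\tX$ be the universal cover, with the lifted metric and deck group $\Gamma$, and let $\tK$ and $\tY$ be the preimages of $K$ and $Y$.
Thus $\tK$ is a tree.
Fix a lift $\tF$ of $F$, and define $\theta\colon\Gamma\to\Gamma$ by $\tF\tau=\theta(\tau)\tF$.

\subsection{Walls and Links}

\begin{definition}[Walls and chambers]
A \emph{wall} is a component of $\tY$, and a \emph{chamber} is a component of $\tX\setminus\tY$.
A wall is \emph{adjacent} to a chamber if it meets its closure.
For a wall $w$, let $\phi w$ be the wall containing $\tF(w)$.
\end{definition}

Walls are finite subtrees of $\tK$, and $\Gamma$ permutes them freely with finitely many orbits.

\begin{lemma}
The adjacency graph of walls and chambers is a tree.
\end{lemma}

\begin{proof}
This graph is the nerve of the cover of $\tX$ by the chambers and by disjoint open regular neighbourhoods of the walls.
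The members of the cover are open and path connected, so the canonical map from $\tX$ to the nerve is onto on fundamental groups.
\end{proof}

\begin{definition}[Links]
A \emph{link} is an ordered pair of distinct walls adjacent to a common chamber.
For walls $u$ and $v$, let $u=w_0,w_1,\dots,w_k=v$ be the walls on the arc from $u$ to $v$ in the adjacency tree, and let $[u,v]$ be the word $(w_0,w_1)\cdots(w_{k-1},w_k)$, which is empty if $u=v$.
The \emph{link substitution} is
$$\Phi(u,v)=[\phi u,\phi v].$$
It acts on words letter by letter, without cancellation.
\end{definition}

This is a combinatorial form of the minimal iterates of \cite{Col05}.
For maps of finite trees, links correspond to the basic paths of \cite{AGLMM}.

Every path in $\tX$ from $u$ to $v$ meets $w_0,\dots,w_k$, and its first visits occur in that order.
Induction on $L$ gives the following lemma.

\begin{lemma}
\label{lem:subdivide}
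Let $\Psi\colon\tX\to\tX$ be continuous, with $\Psi(w)\subset\phi w$ for every wall $w$.
Let $\alpha$ be a path from the first wall of a link $\ell$ to the second, and let $\Phi^L\ell=\ell_1\cdots\ell_k$.
Then there are parameters $s_1<t_1\le s_2<t_2\le\dots\le s_k<t_k$ such that $\Psi^L\alpha(s_i)$ lies in the first wall of $\ell_i$ and $\Psi^L\alpha(t_i)$ in the second.
\end{lemma}

Call an edge of $\tK$ \emph{free} if it is not in $\tY$.
Let $d$ be the path pseudometric on $\tK$ in which free edges have length $1$ and other edges have length $0$.
The \emph{length} of a link $\ell=(u,v)$ is $|\ell|=d(u,v)\ge1$, and the length of a word is the sum of the lengths of its letters.
Only finitely many $\Gamma$-orbits of links have length below a given bound.
Let $\langle u,v\rangle$ be the sum of the oriented free edges on the shortest arc in $\tK$ from $u$ to $v$.
Since $\tK$ is a tree, $\langle u,v\rangle+\langle v,w\rangle=\langle u,w\rangle$.

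\begin{lemma}
\label{lem:support}
If $[u,v]=\ell_1\cdots\ell_k$, then $\langle u,v\rangle=\sum\langle\ell_i\rangle$, each summand is supported in a single chamber, and these chambers are distinct.
In particular $d(u,v)=\sum|\ell_i|$.
\end{lemma}

\begin{proof}
It suffices to show that the arc joining two walls adjacent to a chamber $R$ enters no other chamber $R'$.
Let $w$ be the first wall on the way from $R$ to $R'$ in the adjacency tree.
The arc would meet $w$ both before and after its visit to $R'$.
But an arc in a tree meets a subtree in a connected set.
\end{proof}

\subsection{Counting Nielsen Classes}

Choose equivariantly a vertex $b(w)$ in each wall $w$, and a wall $\rho v$ for each vertex $v$ of $\tK$.
We require $\rho v$ to contain $v$ if $v\in\tY$, and to be adjacent to the chamber of $v$ otherwise.
For a free edge $e$ from $v$ to $v'$, the word $\ell(e)=[\rho v,\rho v']$ is then empty or a single link.
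Let $e_1,\dots,e_p$ be oriented representatives of the orbits of free edges.

Define $\tg\colon\tK\to\tK$ on vertices by $\tg(v)=b(\phi\rho v)$.
Let $\tg$ be constant on the outer thirds of each edge, and let it run at constant speed along an arc of $\tK$ on the middle third.
Then $\tg\tau=\theta(\tau)\tg$, so $\tg$ covers a map $g$ of $(K,Y)$.
Both $\tg$ and $\tilde r\tF|_{\tK}$ send each wall $w$ into the subtree $\phi w$, and so does the geodesic homotopy between them.
Hence $F$ is homotopic to $gr$ as a map of pairs.

The next estimate is a relative version of the trace estimates of \cite{Jia96}.

\begin{proposition}
\label{prop:count}
For all $n\ge1$ we have $N_n(F)\le\sum_{i=1}^p|\Phi^n\ell(e_i)|$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:homotopy} we may count the classes of $gr$.
Its periodic points are those of $g$, with the same indices.
The orbit of a point $x\in\per_n(g)\setminus Y$ stays in the open middle thirds of edges, so $g^n$ is affine and expanding near $x$.
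The index of $x$ is minus the sign of the slope.

Let $\tilde x$ be the lift of $x$ lying in some $e_i$.
Let $R_k$ be the chamber containing $\tg^k\tilde x$, and define $\tau\in\Gamma$ by $\tg^n\tilde x=\tau\tilde x$.
Call $(i,\tau,R_1,\dots,R_n)$ the \emph{label} of $x$.
If $x$ and $x'$ have the same label, join $\tg^k\tilde x$ to $\tg^k\tilde x'$ inside $R_k$ for $0\le k<n$.
Since $\tX$ is simply connected, these paths project to a relating family with $J=\emptyset$.
So a class separated from $Y$ is a union of the sets of points with given labels.
Hence $N_n(F)$ is at most the number of labels with nonzero total index.

Let $g_\#$ be the map induced by $\tg$ on integer combinations of free edges, and let $p_R$ delete all edges outside the chamber $R$.
The total index of a label is minus the coefficient of $\tau e_i$ in
\begin{equation}\label{eq:chain}
p_{R_n}g_\#\cdots p_{R_1}g_\#e_i.
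\end{equation}
Indeed, the terms contributing to this coefficient correspond to the subintervals of $e_i$ which pass through $R_1,\dots,R_n$ and are mapped affinely onto $\tau e_i$.
Each of them contains exactly one solution of $\tg^n\tilde x=\tau\tilde x$.

Now $g_\#\langle u,v\rangle=\langle\phi u,\phi v\rangle$ and $g_\#e_i=g_\#\langle\ell(e_i)\rangle$.
By Lemma~\ref{lem:support} and induction, the sequences $(R_1,\dots,R_n)$ for which \eqref{eq:chain} is nonzero correspond bijectively to the positions in the word $\Phi^n\ell(e_i)$, and \eqref{eq:chain} equals $\langle\ell\rangle$ for the letter $\ell$ in that position.
This leaves at most $|\ell|$ possibilities for $\tau$.
\end{proof}

\subsection{Strings}

\begin{definition}[Strings]
An \emph{$(n,\epsilon)$-string} with $m$ \emph{steps} is a sequence $x_0,\dots,x_m$ in $\tX$ such that $\dist(\tF^kx_{i-1},\tF^kx_i)\le\epsilon$ for $1\le i\le m$ and $0\le k\le n$.
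\end{definition}

Deck transformations take $(n,\epsilon)$-strings to $(n,\epsilon)$-strings.
The following lemma is the argument of Manning \cite{Man75} and Bowen \cite{Bow78}.

\begin{lemma}
\label{lem:string}
Let $x,y\in\tX$, $\epsilon>0$ and $\mu>e^h$.
There is $C$ such that, for every $n$, some $(n,\epsilon)$-string with at most $C\mu^n$ steps joins $x$ to $y$.
Consequently $d(\phi^nu,\phi^nv)=O(\mu^n)$ for any walls $u$ and $v$.
\end{lemma}

\begin{proof}
The covering projection preserves all distances below some $\epsilon_0$.
Decrease $\epsilon<\epsilon_0$ so that $\tF$ takes $\epsilon$-close points to points at distance less than $\epsilon_0$.
We can cover $X$ by $O(\mu^n)$ open sets whose images under $F^0,\dots,F^n$ have diameter at most $\epsilon$.
Fix a path from $x$ to $y$ and a finite cover of it by open sets of diameter at most $\epsilon$, and intersect these with the preimages of the former sets.
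By induction on $k\le n$, the image under $\tF^k$ of each intersection has diameter at most $\epsilon$.
The path is connected, so $x$ and $y$ are joined by a sequence of distinct intersections, each meeting the next.
This gives the string.

For the last statement take $x\in u$ and $y\in v$, choose $\epsilon$ so that $\tilde r$ takes $\epsilon$-close points to points with $d\le1$, and apply $\tilde r\tF^n$ to the string.
\end{proof}

This controls the distance between the ends of $\Phi^n\ell$, but the word itself may fold and be exponentially longer.
The next lemma controls the folding, and takes the place of hyperbolicity.
The device of discarding two end pieces is familiar from interval maps; compare \cite{MS80}.

\begin{lemma}
\label{lem:diagonal}
For every link $\ell$ and every $L\ge1$, at most $e^{Lh}+2$ letters of $\Phi^L\ell$ are translates of $\ell$.
\end{lemma}

\begin{proof}
Let $\ell=(u,v)$ and $\Phi^L\ell=\ell_1\cdots\ell_k$, and suppose that $a+2$ of the letters are translates of $\ell$, with $a\ge1$.
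Choose $c>0$ smaller than the distance between any two walls.
Choose $\eta<c/2$ so that $\tF^L$ takes $\eta$-close points to $c$-close points, and then $\epsilon$ so that $\tF^L$ takes $\epsilon$-close points to $\eta$-close points.
Say that a string \emph{crosses} a link if it begins within $\eta$ of the first wall and ends within $\eta$ of the second.
Let $m_j$ be the least number of steps in a $(jL,\epsilon)$-string crossing $\ell$.
Then $m_0\ge1$, and we claim that $m_{j+1}\ge am_j$.

Let $x_0,\dots,x_m$ be a $((j+1)L,\epsilon)$-string crossing $\ell$.
Join consecutive points by geodesics, and join the ends to $u$ and $v$ by geodesics of length at most $\eta$.
We obtain a path $\alpha\colon[-1,m+1]\to\tX$ with $\alpha(i)=x_i$.
Let $s_i,t_i$ be given by Lemma~\ref{lem:subdivide} for $\Psi=\tF$.

The set $\tF^L\alpha([-1,0])$ lies within $c$ of $\phi^Lu$, the first wall of $\ell_1$, and so meets no other wall.
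Thus $t_1>0$, and similarly $s_k<m$.
Hence $[s_i,t_i]\subset[0,m]$ for $1<i<k$.
For these $i$, the choice of $\epsilon$ shows that
$$\tF^Lx_{\lfloor s_i\rfloor},\ \tF^Lx_{\lfloor s_i\rfloor+1},\ \dots,\ \tF^Lx_{\lfloor t_i\rfloor}$$
is a $(jL,\epsilon)$-string crossing $\ell_i$.
These strings have at most $m$ steps altogether, and at least $a$ of them cross translates of $\ell$.
This proves the claim.

By Lemma~\ref{lem:string}, $a^j\le m_j=O(\mu^{jL})$ for every $\mu>e^h$.
So $a\le e^{Lh}$.
\end{proof}

\subsection{The Entropy Bound}

If there are finitely many orbits of links, Lemma~\ref{lem:diagonal} already bounds the growth of $\Phi$.
In general there are infinitely many, and we use Lemma~\ref{lem:string} to deal with the long ones.

\begin{theorem}
\label{thm:thin}
Let $F$ be a continuous map of a thin pair.
Then
$$N_\infty(F)\le\sup_\ell\ \limsup_{n\to\infty}\frac1n\log\max(1,|\Phi^n\ell|)\le\htop(F),$$
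where the supremum is over all links, and is $0$ if there are none.
\end{theorem}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:count}, which did not use the finiteness of $h$.
For the second we may assume $h<\infty$.
Fix $\mu>e^h$.
Let $D_L$ be the maximum of $d(\phi^L\rho v,\phi^L\rho v')$ over free edges $vv'$.
There are finitely many orbits of edges, so by Lemma~\ref{lem:string}, applied with a smaller $\mu$, we can fix $L\ge1$ with $2D_L<\mu^L$.
An arc in $\tK$ consists of whole edges and at most two partial edges, so there is $C_L$ with
$$d(\tg^Lx,\tg^Ly)\le D_L\,d(x,y)+C_L\qquad(x,y\in\tK).$$

Call a link \emph{short} if its length is at most $2C_L$, and \emph{long} otherwise.
Given a link $\ell$, apply Lemma~\ref{lem:subdivide} to $\Psi=\tg\tilde r$ and the arc $\alpha$ in $\tK$ joining its walls.
For each long letter $\ell_i$ of $\Phi^L\ell$ we get $|\ell_i|\le2D_L\,d(\alpha(s_i),\alpha(t_i))$.
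Hence the long letters of $\Phi^L\ell$ have total length at most $2D_L|\ell|$.

Let $A$ be the matrix, indexed by orbits of links, in which $A_{\ell\ell'}$ counts the translates of $\ell'$ in $\Phi^L\ell$.
We use the submultiplicative norm
$$\|A\|=\sup_\ell\frac1{|\ell|}\sum_{\ell'}|A_{\ell\ell'}|\,|\ell'|.$$
By Lemma~\ref{lem:support}, $|\Phi\ell|\le D_1|\ell|$, so $\|A\|$ is finite.
Write $A=S+B$, where $S$ retains the columns of short links and $B$ those of long links.
We have shown that $\|B\|\le2D_L$.
Put $z=\mu^{-L}$.
Then $E=\sum_{k\ge0}z^kB^k$ and $H=zES$ have finite norm, and expanding $(S+B)^n$ gives the identity of nonnegative series
\begin{equation}\label{eq:resolvent}
\sum_{n\ge0}z^nA^n=\sum_{j\ge0}H^jE.
\end{equation}

Let $H_0$ be the finite block of $H$ whose rows and columns are short, extended by zeros.
The long columns of $H$ vanish, so $H^{j+1}=HH_0^j$ for $j\ge1$.
By \eqref{eq:resolvent} and Lemma~\ref{lem:diagonal}, for each short $\ell$,
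$$\sum_{j\ge1}(H_0^j)_{\ell\ell}\le\sum_{n\ge0}z^n(A^n)_{\ell\ell}\le\sum_{n\ge0}\mu^{-nL}(e^{nLh}+2)<\infty.$$
Thus $\det(1-tH_0)=\exp(-\sum_jt^j\,\mathrm{Tr}(H_0^j)/j)$ has no zero with $|t|\le1$, and $H_0$ has spectral radius less than $1$.
So \eqref{eq:resolvent} has finite norm, and $|\Phi^{nL}\ell|=O(\mu^{nL})$.
Since $|\Phi\ell|\le D_1|\ell|$, we conclude that $|\Phi^n\ell|=O(\mu^n)$.
\end{proof}

Lemma~\ref{lem:thin} and Theorem~\ref{thm:homotopy} now give our first main result.

\begin{corollary}
\label{cor:lower}
Let $T$ be any trellis and $f$ any trellis map for $T$.
Then $\htop(f')\ge N_\infty(f;T)$ for $f'=f$, and for every $f'$ homotopic to $f$ through trellis maps.
\end{corollary}

\section{Deep Trellises}
\label{sec:deep}

In this section $M$ is closed, and $f$ is a homeomorphism which is a $C^{1+\alpha}$ diffeomorphism on an open invariant set $M_0$, with $0<\alpha\le1$.
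We need $M_0\ne M$ only for H\'enon maps.
Let $O\subset M_0$ be a hyperbolic periodic orbit of saddle type, and fix compact local unstable and stable manifolds $U_0$ and $S_0$ of $O$.

\subsection{Depth and Codings}

\begin{definition}[Depth]
A \emph{trellis of $O$} is a trellis for $f$ with $T^P=O$ whose arcs are subarcs of $W^u(O)$ and $W^s(O)$.
It has \emph{depth at least $n$} if $T^U\supset f^j(U_0)$ and $T^S\supset f^{j-n}(S_0)$ for some $j\in\Z$.
\end{definition}

Trellises of every depth exist exactly when compact subarcs of $W^u(O)$ and $W^s(O)$ have finite intersection.
This is so if all homoclinic intersections are transverse or are tangencies of finite order.

Let $(\Sigma,\sigma)$ be the two-sided shift on the paths of a countable, strongly connected directed graph, with finite entropy $h(\Sigma)$.
Fix a vertex.
By a \emph{loop} we mean a path $w$ from this vertex to its first return, and $|w|$ is its length.
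The shift is \emph{strongly positively recurrent} if the number of loops of length $k$ has exponential growth rate less than $h(\Sigma)$.
In that case the numbers $e^{-h(\Sigma)|w|}$ sum to $1$, since the generating function $(1-\sum_wz^{|w|})^{-1}$ of closed paths has radius of convergence $e^{-h(\Sigma)}$.
They form a probability distribution on loops, in which $|w|$ has an exponential tail.

\begin{definition}[Codings]
\label{def:coding}
A \emph{coding} for $O$ is a strongly positively recurrent shift $\Sigma$ with $h(\Sigma)>0$, together with a H\"older map $\pi$ from $\Sigma$ to a compact subset of $M_0$, such that:
\begin{enumerate}
\item $\pi\sigma=f\pi$, and $\pi$ is finite-to-one on every compact invariant set;
\item periodic orbits project to saddle orbits homoclinically related to $O$;
\item there are $\chi>0$ and an invariant splitting $T_{\pi\omega}M=E^s(\omega)\oplus E^u(\omega)$ into lines, H\"older in $\omega\in\Sigma$, such that $\|Df^k|_{E^s(\omega)}\|$ and $\|Df^{-k}|_{E^u(\omega)}\|$ have exponential growth rate at most $-2\chi$ for every $\omega$.
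\end{enumerate}
\end{definition}

An ergodic hyperbolic measure is \emph{homoclinically related} to $O$ if the stable and unstable curves of almost every point have transverse intersections with $W^u(O)$ and $W^s(O)$ respectively.
Let $h(O)$ be the supremum of the entropies of these measures.
We quote the following results.

\begin{theorem}
\label{thm:quoted}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface.
\begin{enumerate}
\item Every ergodic measure of positive entropy is homoclinically related to a saddle orbit.
If $h(O)>0$, then $h(O)$ is the supremum of the entropies of the horseshoes whose periodic orbits are homoclinically related to $O$ \textup{(\cite{Kat80,KH95}; see \cite[Section 2]{BCS22})}.
\item If $f$ is $C^\infty$, then every nonempty compact invariant set carries an ergodic measure maximising the entropy on that set \cite{New89}.
\item If $f$ is $C^\infty$ and $h(O)>0$, then $O$ has a coding with $h(\Sigma)=h(O)$ \cite[Theorems 3.15 and 10.5]{BCS25}.
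\end{enumerate}
\end{theorem}

Of the two theorems cited in (3), the first says that every Borel homoclinic class of $f$ is strongly positively recurrent, and the second gives the coding of such a class.
The three numbered properties in Definition~\ref{def:coding} are the usual properties of the codings of \cite{BCS22,BCS25}.

\subsection{Isolating Periodic Orbits}

Fix a compact invariant set $\Lambda\subset M_0$.
A set $P\subset\Lambda$ is a \emph{$(\chi,\epsilon)$-Pesin block} if there are an invariant splitting into lines $E^s\oplus E^u$ along the orbits of $P$ and a constant $C_P\ge1$ such that
$$\max\bigl(\|Df^k|_{E^s(f^jx)}\|,\|Df^{-k}|_{E^u(f^jx)}\|\bigr)\le C_Pe^{-\chi k+\epsilon|j|}\qquad(x\in P,\ j\in\Z,\ k\ge0).$$
We need a version of the uniqueness of shadowing in which closeness is assumed only at the visits to $P$.
Connectedness supplies it at the other times.

\begin{lemma}
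\label{lem:isolate}
For each $\chi>0$ there is $\epsilon>0$ such that every $(\chi,\epsilon)$-Pesin block $P$ has a constant $\delta>0$ with the following property.
Let $(t_i)_{i\in\Z}$ be strictly increasing integers with $f^{t_i}x\in P$.
Suppose that for each $i$ the points $f^{t_i}x$ and $f^{t_i}y$ lie in a connected set $D_i$, and that $D_i$ and $f^{t_{i+1}-t_i}(D_i)$ have diameter at most $\delta$.
Then $y=x$.
\end{lemma}

\begin{proof}
Take $\epsilon\le\chi/2$, and let $e^s,e^u$ be unit vectors in the splitting at a point of $f^j(P)$.
For $k=\lceil2(\log(2C_P)+\epsilon|j|)/\chi\rceil$ we have $|Df^ke^u|\ge2$ and $|Df^ke^s|\le1$.
So $|e^u\pm e^s|\ge(\sup_\Lambda\|Df\|)^{-k}$.
The projections onto $E^s$ and $E^u$ therefore have norm $O(e^{\beta\epsilon|j|})$, where $\beta$ depends only on $f$, $\Lambda$ and $\chi$.
We choose $\epsilon$ so that $(1+\beta)\epsilon\le\alpha\chi/2$.

Write $x_k=f^kx$, let $\Pi^s_k,\Pi^u_k$ be the projections at $x_k$, and let $m(k)$ be the distance from $k$ to $\{t_i\}$.
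The operators $Df^{k-j}\Pi^s_j$ for $k\ge j$, and $Df^{k-j}\Pi^u_j$ for $k\le j$, have norm at most
$$C_1e^{\alpha\chi m(j)/2-\chi|k-j|},$$
where $C_1$ does not depend on $x$ or on the $t_i$.

Let $a<b$ be two of the $t_i$.
For an orbit $(z_k)$ put
$$\Delta=\max_{a\le k\le b}e^{\chi m(k)/2}\dist(x_k,z_k).$$
Suppose that $\Delta\le\Delta_0$, where $\Delta_0$ is a small constant.
Then $z_k=\exp_{x_k}(v_k)$, where $v_j=Df\,v_{j-1}+\zeta_j$ and $|\zeta_j|=O(|v_{j-1}|^{1+\alpha})$.
Solving forwards in $E^s$ and backwards in $E^u$ gives
$$v_k=Df^{k-a}\Pi^s_av_a+Df^{k-b}\Pi^u_bv_b+\sum_{a<j\le k}Df^{k-j}\Pi^s_j\zeta_j-\sum_{k<j\le b}Df^{k-j}\Pi^u_j\zeta_j.$$
Since $|m(k)-m(j)|\le|k-j|$, it follows that
\begin{equation}\label{eq:perron}
e^{\chi m(k)/2}|v_k|\le C_1e^{-\chi(k-a)/2}|v_a|+C_1e^{-\chi(b-k)/2}|v_b|+C_2\Delta^{1+\alpha},
\end{equation}
with $C_2$ again uniform.
Fix $\Delta_0$ with $C_2\Delta_0^\alpha\le1/2$, and put $\delta=\Delta_0/(8C_1)$.

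Take $a=t_i$, $b=t_{i+1}$ and $z_a\in D_i$.
By \eqref{eq:perron}, $\Delta\le\Delta_0$ implies $\Delta\le\Delta_0/2$.
Now $\Delta$ is a continuous function of $z_a\in D_i$ which vanishes at $x_a$, and $D_i$ is connected.
So $\Delta\le\Delta_0/2$ throughout $D_i$.
Therefore $\Delta_*=\sup_{k\in\Z}e^{\chi m(k)/2}\dist(x_k,f^ky)$ is at most $\Delta_0$.
Apply \eqref{eq:perron} to the orbit of $y$ and let $a\to-\infty$ and $b\to\infty$.
We obtain $\Delta_*\le\Delta_*/2$, so $y=x$.
\end{proof}

We use small domains bounded by invariant curves, as in \cite{BCS22}.

\begin{definition}[Quadrilaterals]
A \emph{quadrilateral} is an open disc $Q$ with $\bar Q\cap O=\emptyset$, bounded by a Jordan curve made of four arcs which lie alternately in $W^u(O)$ and $W^s(O)$ and meet transversely at the corners.
\end{definition}

\begin{proposition}
\label{prop:forced}
Let $P$ and $\delta$ be as in Lemma~\ref{lem:isolate}, and let $Q$ be a quadrilateral of diameter at most $\delta$.
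There is $n_0$ with the following property.
Let $T$ be a trellis of $O$ of depth at least $n+n_0$, and let the orbit of $x\in\per_t(f)$ visit $P\cap Q$ with gaps at most $n$.
Then $q^{-1}(x)$ is a single point, and is by itself an essential Nielsen class in $\per_t(\cut f)$, separated from $Y_T$.
\end{proposition}

\begin{proof}
Choose $n_1$ so that the sides of $Q$ lie in the interiors of the arcs of $f^{n_1}(U_0)$ and $f^{-n_1}(S_0)$, and put $n_0=2n_1$.
A power of $f$ conjugates the cut maps of $T$ and of its image.
So we may assume that $T^U\supset f^{n_1}(U_0)$ and $T^S\supset f^{-n-n_1}(S_0)$.
Then $f^{-k}(\partial Q)\subset T^U\cup T^S$ for $0\le k\le n$.
Hence a component of $M\setminus(T^U\cup T^S)$ which meets $Q\cap f^{-k}(Q)$ is contained in it.
The components of $M\setminus(T^U\cup T^S)$ lift to dense subsets of the components of $X_T\setminus Y_T$.

Let $\hat Q$ be the closure of $q^{-1}(Q\setminus T^U)$ in $X_T$.
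The set $T^S$ can leave $\bar Q$ only by passing to the far side of an unstable side of $Q$, possibly at a corner.
These sides lie in the interior of the cut $T^U$.
So $Y_T\cap\hat Q$ is open and closed in $Y_T$.
A component of $Y_T$ which is mapped into itself by a power of $\cut f$ meets $q^{-1}(O)$, since it is compact and projects into $W^s(O)$.
Thus no such component meets $\hat Q$.

The point $x$ is periodic and not in $O$, so it is not in $T^U\cup T^S$ and has a unique lift $\hat x$.
Let $(\alpha_j)$ be a relating family from $\hat x$ to a point $\hat y$.
Suppose that $J\ne\emptyset$, and let $s=\min J>0$.
The map $\cut f$ takes the component of $Y_T$ containing $\alpha_j(s)$ into the one containing $\alpha_{j+1}(s)$, so these components are periodic.
But if $f^jx\in Q$, then $\alpha_j([0,s))\subset\hat Q$, and hence $\alpha_j(s)\in\hat Q$.
This is a contradiction.

So $J=\emptyset$, and each $\alpha_j$ lies in one component of $X_T\setminus Y_T$.
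If $j$ and $j+k$ are consecutive times at which the orbit of $x$ visits $P\cap Q$, then $q\alpha_j(I)\subset\bar Q\cap f^{-k}(\bar Q)$.
Lemma~\ref{lem:isolate} gives $q\hat y=x$, so $\hat y=\hat x$.
Thus $\{\hat x\}$ is a class separated from $Y_T$.
Its index is $\pm1$, because $x$ is hyperbolic.
\end{proof}

\subsection{Orbits with Frequent Returns}

Fix a coding $(\Sigma,\pi)$ for $O$, and let $\Lambda$ be the closure of $\pi(\Sigma)$.
We regard a sequence of loops $(w_j)_{j\in\Z}$ as the point of $\Sigma$ in which $w_0$ starts at time $0$.

\begin{definition}[Tame indices]
Given $b,\eta\ge0$, the loop $w_j$ \emph{obstructs} the index $i$ if $|w_j|>b+\eta|j-i|$.
An index obstructed by no loop is \emph{tame}.
Let $P(b,\eta)$ be the image under $\pi$ of the sequences for which $0$ is tame.
\end{definition}

\begin{lemma}
\label{lem:tame}
For every $\epsilon>0$ there is $\eta>0$ such that $P(b,\eta)$ is a $(\chi,\epsilon)$-Pesin block for every $b$.
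The orbits through $P(b,0)$ form a compact uniformly hyperbolic set.
\end{lemma}

\begin{proof}
The function $\log\|Df|_{E^s}\|$ is bounded and H\"older on $\Sigma$.
Its sum along a run of whole loops of total length $k$ is at most $-2\chi k+C$, by comparison with the periodic sequence which repeats the run.
If $0$ is tame, the loop in progress at time $j$ has length at most $b+\eta|j|$.
Allowing for two incomplete loops, the sum from time $j$ to time $j+k$ is at most
$$-2\chi k+C'(1+b+\eta|j|+\eta k),$$
where $C'$ is independent of $b$ and $\eta$.
The same argument applies to $Df^{-1}$ on $E^u$.
Take $C'\eta\le\min(\chi,\epsilon)$ for the first statement, and $\eta=0$ for the second.
Compactness holds because only finitely many loops have length at most $b$.
\end{proof}

\begin{lemma}
\label{lem:quad}
If at least two loops have length at most $b$, then there are quadrilaterals of arbitrarily small diameter which meet $P(b,0)$.
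\end{lemma}

\begin{proof}
The map $\pi$ is finite-to-one on the sequences of loops of length at most $b$.
Choose such a sequence $\omega$ with $\pi\omega\notin O$, and let $\Omega$ be the set of those which agree with $\omega$ on a long central word.
By the stable manifold theorem for hyperbolic sets, the local stable and unstable curves through $\pi(\Omega)$ form two transverse families of graphs in a box about $\pi\omega$.
Curves of the same family are equal or disjoint.
Curves of different families meet exactly once, as close to $\pi\omega$ as we wish.

Sequences in $\Omega$ with a common past project to one unstable curve, since their backward orbits stay close.
They give infinitely many points on it, so there are infinitely many stable curves.
Likewise there are infinitely many unstable curves.
Take three of each kind.
The middle two meet at a point of $\pi(\Omega)$, obtained by splicing a past to a future, and this point lies inside the small disc bounded by the outer four.

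Each outer curve is a $C^1$ limit of local curves of periodic points in $\pi(\Omega)$.
These points are homoclinically related to $O$.
By the inclination lemma, each outer curve is therefore a $C^1$ limit of arcs of $W^s(O)$ or $W^u(O)$, and sufficiently close arcs bound the required quadrilateral.
\end{proof}

\begin{proposition}
\label{prop:rate}
Given a coding for $O$, there are $C,c>0$ such that every trellis $T$ of $O$ of depth at least $n\ge0$ satisfies $N_\infty(f;T)\ge h(\Sigma)-Ce^{-cn}$.
\end{proposition}

\begin{proof}
Write $h=h(\Sigma)$, and give each loop $w$ the probability $e^{-h|w|}$.
Take $\epsilon$ from Lemma~\ref{lem:isolate} and $\eta$ from Lemma~\ref{lem:tame}.
Choose $b$ so large that at least two loops have length at most $b$, and
\begin{equation}\label{eq:b}
\sum_{k\in\Z}\mathrm{Prob}\bigl(|w|>b+\eta|k|\bigr)\le\frac1{20}.
\end{equation}
Let $P=P(b,\eta)$, take $\delta$ from Lemma~\ref{lem:isolate}, and let $Q$ be a quadrilateral of diameter at most $\delta$ given by Lemma~\ref{lem:quad}.
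By continuity of $\pi$, there is a word $Z$, consisting of an odd number $m$ of loops of length at most $b$, such that every sequence showing $Z$ centred at index $0$ projects into $Q$.
Lengthening $Z$, we may assume that its probability $p$ is at most $1/2$.

A \emph{block} is a sequence of $3N$ groups of $m$ loops each.
The \emph{centre} of a group is the index of its middle loop.
Fix $B$ greater than three times the mean length of a group.
Call a block \emph{good} if
\begin{enumerate}
\item its total length is at most $BN$;
\item each of its loops has length at most $\eta N$;
\item one of the middle $N$ groups equals $Z$, and its centre is obstructed by no loop of the block.
\end{enumerate}
We claim that a block of independent random loops fails to be good with probability exponentially small in $N$.
For (1) this is Chernoff's bound, and for (2) it follows from the exponential tail of $|w|$.

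For (3), generate the block in two stages.
First draw each group conditioned to be different from $Z$.
Then overwrite each group by $Z$, independently with probability $p$.
Extend the centres to an arithmetic progression in $\Z$, and let $\xi_i$ be the number of its terms obstructed by loops of the $i$th group after the first stage.
The $\xi_i$ are independent and identically distributed, with exponential tails.
The conditioning at most doubles probabilities, and the differences between the indices of a group and the terms of the progression run once through $\Z$.
So \eqref{eq:b} shows that $\xi_i$ has mean at most $1/10$.
By Chernoff's bound, $\sum_{i=1}^{3N}\xi_i\le N/2$ outside an exponentially small event, and then at least $N/2$ of the middle centres are unobstructed.
Overwriting creates no obstruction, and the probability that none of these groups is overwritten is at most $(1-p)^{N/2}$.
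This proves the claim, which says that
\begin{equation}\label{eq:good}
\sum_{W\ \mathrm{good}}e^{-h|W|}\ge1-C_3e^{-c_3N}.
\end{equation}

For large $N$, let $\Sigma_N$ be the compact subshift formed by the concatenations of good blocks and their shifts.
All blocks have the same number of loops, so different finite sequences of blocks spell different paths.
Hence $\Sigma_N$ has entropy at least the number $h_N\le h$ defined by $\sum_{W\ \mathrm{good}}e^{-h_N|W|}=1$.
By \eqref{eq:good}, $1\ge e^{h-h_N}(1-C_3e^{-c_3N})$, so $h-h_N=O(e^{-c_3N})$.

In a concatenation of good blocks, the centres given by (3) are tame.
Indeed, loops of other blocks are at least $N$ indices away, and so do not obstruct them by (2).
Every orbit in $\pi(\Sigma_N)$ therefore visits $P\cap Q$ with gaps at most $2BN$.
Let $T$ have depth at least $2BN+n_0$.
By Proposition~\ref{prop:forced}, $N_t(\cut f)$ is at least the number of fixed points of $f^t$ in $\pi(\Sigma_N)$.

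Every word of $\Sigma_N$ lies in a concatenation of good blocks at most $2BN$ symbols longer, and this can be repeated periodically.
So for each $\epsilon'>0$ there is $t_0$ such that the periodic points in $\pi(\Sigma_N)$ with a period between $t$ and $t+t_0$ form a $(t,\epsilon')$-spanning set of $\pi(\Sigma_N)$.
Since $\pi$ is finite-to-one on $\Sigma_N$, we obtain
$$N_\infty(f;T)\ge\htop(f|_{\pi(\Sigma_N)})=\htop(\sigma|_{\Sigma_N})\ge h_N.$$
Take $N=\lfloor(n-n_0)/(2B)\rfloor$, and increase $C$ to cover small values of $n$.
\end{proof}

\subsection{Convergence to the Entropy}

We can now prove our second main result.

\begin{theorem}
\label{thm:deep}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface, and let $O$ be a saddle orbit.
\begin{enumerate}
\item For each $h<h(O)$, every sufficiently deep trellis $T$ of $O$ has $N_\infty(f;T)>h$.
If $\htop(f)>0$, then $\sup_Oh(O)=\htop(f)$.
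\item If $f$ is $C^\infty$, there are $C,c>0$ such that every trellis $T$ of $O$ of depth at least $n\ge0$ satisfies
$$h(O)-Ce^{-cn}\le N_\infty(f;T)\le\htop(f).$$
\item If $f$ is $C^\infty$ and $\htop(f)>0$, then $O$ can be chosen with $h(O)=\htop(f)$, so that \eqref{eq:rate} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are trivial if $h(O)=0$.
A Markov partition of a horseshoe homoclinically related to $O$ gives a coding by a finite graph, and such a graph is strongly positively recurrent.
So (1) follows from Proposition~\ref{prop:rate}, Theorem~\ref{thm:quoted}(1) and the variational principle.
Part (2) follows from Proposition~\ref{prop:rate}, Theorem~\ref{thm:quoted}(3) and Corollary~\ref{cor:lower}.
For (3), take $O$ homoclinically related to an ergodic measure of maximal entropy.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}[Homoclinic trellises on the sphere]
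If $M=S^2$ and $T^P$ is one point, then $X_T$ is a disc.
The walls are the components of $Y_T$, and $\Phi$ has a finite matrix, which is read off from the action of $\cut f$ on these components.
By Theorem~\ref{thm:thin}, the logarithm of its spectral radius is a lower bound for the entropy of every continuous trellis map with that action.
Tangencies need no separate treatment, and no tight graph map has to be found.
In particular, the bound $\log\lambda>0.527$, where $\lambda^3=\lambda^2+2$, obtained for the type-$3$ trellis in \cite[Example 4.4]{Col99}, holds for all continuous trellis maps in the same homotopy class.
\end{example}

\begin{example}[Transitive diffeomorphisms]
For a topologically transitive $C^\infty$ diffeomorphism of a closed surface, all ergodic measures of positive entropy are homoclinically related \cite{BCS22}.
Hence \eqref{eq:rate} holds for every saddle orbit with a transverse homoclinic point.
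\end{example}

\begin{example}[The H\'enon family]
Let $H(x,y)=(r-x^2+\gamma y,x)$ with $\gamma\ne0$, extended to a homeomorphism of $\R^2\cup\{\infty\}$.
Suppose that $\htop(H)>0$, as is the case for the parameters $r=\frac32$, $\gamma=-\frac45$ of \cite{Col99}.
We show that \eqref{eq:rate} holds for some saddle orbit of $H$.
Since $H$ is not smooth at $\infty$, we obtain the coding from an auxiliary map.

Let $k=2+2|\gamma|$, and choose $R>0$ with $x^2-r\ge k|x|$ for $|x|\ge R$.
Let $\psi\colon\R\to[0,1]$ be smooth, equal to $1$ below $2R$ and to $0$ above $3R$.
Put $t=\sqrt{x^2+\kappa^2y^2}$ and
$$p(x,y)=\psi(t)(r-x^2)-(1-\psi(t))kt,\qquad\hat H(x,y)=(p(x,y)+\gamma y,x).$$
For small $\kappa\in(0,1)$ we have $|\partial_yp|\le|\gamma|/2$, so $\hat H$ is a diffeomorphism of $\R^2$.
It agrees with $H$ near $[-R,R]^2$.
Outside a compact set it is positively homogeneous of degree one, so it has the form $(s,\vartheta)\mapsto(a_1(\vartheta)s,a_2(\vartheta))$, where $\vartheta$ is the polar angle and $s$ is the reciprocal of the radius.
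Adding the circle $s=0$ and doubling, we extend $\hat H$ to a $C^\infty$ diffeomorphism of a sphere, in which the plane is an open hemisphere.

Write an orbit of $H$ or $\hat H$ in the plane as $(x_n,x_{n-1})$, and note that $p(x,y)\le-k|x|$ for $|x|\ge R$.
If $|x_n|\ge\max(R,|x_{n\mp1}|)$, then $|x_{n\pm1}|\ge2|x_n|$.
So every orbit which leaves $(-R,R)^2$ tends to infinity in one direction of time.
The two maps thus have the same compact set $\Lambda$ of bounded orbits, and $\htop(H)=\htop(H|_\Lambda)$.

By Theorem~\ref{thm:quoted}, an ergodic measure of maximal entropy on $\Lambda$ is homoclinically related to a saddle orbit $O$ of $\hat H$, and $O$ has a coding with $h(\Sigma)\ge\htop(H)$.
A saddle whose stable and unstable curves both meet the plane lies in the plane, since a saddle on the equator has one of its curves inside the equator.
So $O$, the saddles homoclinically related to it, and the orbits connecting them all lie in $\Lambda$.
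Periodic points are dense in $\Sigma$, so $\pi(\Sigma)\subset\Lambda$, and we have a coding for $H$ with $M_0=\R^2$.
Proposition~\ref{prop:rate} and Corollary~\ref{cor:lower} now give \eqref{eq:rate}.
Trellises of every depth exist, because the invariant curves of $H$ are analytic and form no saddle connections \cite{Ush80}.
\end{example}

\section{Further Study}

The other assertions of \cite[Conjecture 5.1]{Col99} concern maps which realise or approach $N_\infty(f;T)$.
We have added nothing to the results of \cite{Col04,Col05} on these.

Theorem~\ref{thm:thin} removes the hypothesis of expansive periodicity from \cite[Theorem 2.20]{Col99} for thin pairs.
We do not know whether $N_\infty(F)\le\htop(F)$ for all compact polyhedral pairs.
The tree of walls and chambers exists in every dimension, but Proposition~\ref{prop:count} needs a one-dimensional model.

Finally, our constants $C$ and $c$ are not explicit.
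Estimates for them, together with a way of recognising an orbit with $h(O)=\htop(f)$, would allow a single computed trellis to bound the entropy from above as well as from below.

\end{document}
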